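# Polygonal surfaces in pseudo-hyperbolic spaces via the Gauss–Bonnet formula

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Moriani proved that a complete maximal surface in $\mathbf{H}^{2,n}$ is bounded by a lightlike polygon exactly when its total curvature is finite, and exactly when it is asymptotically flat. He also computed the total curvature, the degree of the quartic differential and the growth of circles from the number of vertices. We give a short proof of the whole statement. The Gauss–Bonnet formula, applied to a complement of horoballs and to a family of isosceles triangles, bounds the total curvature from both sides, and the two bounds agree.

**Contents**

1. Introduction
2. Preliminaries
3. Polygons
4. The space boundary and the total curvature of maximal surfaces
5. The quartic differential of maximal surfaces
6. Main theorem

## 1. Introduction

### 1.1. General context

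Let $(\mathbf{E},\mathbf{q})$ be a real quadratic space of signature $(2,n+1)$. Its negative lines form the pseudo-hyperbolic space $\mathbf{H}^{2,n}$, and its isotropic lines form the Einstein universe $\mathbf{Ein}^{1,n}$. By a *maximal surface* we mean a complete connected spacelike surface of $\mathbf{H}^{2,n}$ with zero mean curvature.

Such a surface $\Sigma$ accumulates on a loop $\partial^{\mathrm s}\Sigma$ of $\mathbf{Ein}^{1,n}$, its *space boundary*. Labourie, Toulisse and Wolf [8] showed that this loop determines $\Sigma$. One can therefore try to read the geometry of $\Sigma$ on its boundary.

### 1.2. Main theorem

A *photon* is the projectivization of an isotropic plane. The space boundary is a *lightlike polygon* if it is a finite union of segments of photons. We write $K$ for the curvature of the induced metric $g$, and call $\Sigma$ *asymptotically flat* if $K$ tends to $0$ at infinity. We reprove the following result of Moriani [11].

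**Theorem 1.2.1** *(Main Theorem). For a maximal surface $\Sigma$ of $\mathbf{H}^{2,n}$, these three conditions are equivalent:*

*(i) $\partial^{\mathrm s}\Sigma$ is a lightlike polygon with finitely many vertices,*

*(ii) $(\Sigma,g)$ has finite total curvature,*

*(iii) $(\Sigma,g)$ is asymptotically flat.*

*Assume that they hold, and let $N+4$ be the number of vertices. Then $(\Sigma,[g])$ is biholomorphic to $\mathbb{C}$, its quartic differential is a polynomial of degree $N$, its total curvature is $-\frac{\pi}{2}N$, and the perimeter of a circle of radius $r$ with fixed center is asymptotic to $(N+4)\frac{\pi}{2}r$ as $r\to+\infty$.*

### 1.3. Related works

#### 1.3.1. Moriani's proof

The only earlier proof we know for arbitrary $n$ is that of [11]. Near each vertex, it compares $\Sigma$ with a flat model by means of a radial projection and a renormalization of the boundary. It then attaches geodesic rays to boundary points, computes their Tits distances, and applies a formula of Ohtsuka [12]. Finally, it compares the Tits boundary of $g$ with that of the singular flat metric defined by the quartic differential.

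None of these steps appears below, and we use no result of [11] as an input. We do keep two of its ideas: the convexity of space-horoballs, and the use of completeness to show that the quartic differential is polynomial.

#### 1.3.2. Polynomial differentials and polygons

Correspondences between polynomial differentials and polygons were found by Han, Tam, Treibergs and Wan [6] for harmonic maps, by Dumas and Wolf [5] for affine spheres, by Tamburelli [14] in $\mathbf{H}^{2,1}$, and by Tamburelli and Wolf [15] in $\mathbf{H}^{2,2}$. The first half of the proof of Theorem 5.2.2 is a variant of an argument of Osserman [13, Lemma 9.6], which is also used in [5] and [11].

#### 1.3.3. Space-horofunctions

The gradient bound in Proposition 4.1.2 is due to Labourie and Toulisse [7, Theorem 5.5]; see Mazzoli and Viaggi [10] for higher dimensions. The convexity of horoballs is deduced from estimates of [7] in [11, Theorem 4.4.4]. We obtain both facts from one differential inequality.

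#### 1.3.4. Scherk graphs and Hilbert geometries

Our two estimates have relatives in other settings. Truncating ideal polygons by horocycles, and bounding total curvature by Gauss–Bonnet on an exhaustion, are familiar from the work of Collin and Rosenberg [4] on Scherk graphs. Vernicos [16] bounds the volume growth of a Hilbert geometry from below by placing well separated points in the directions of extreme points. Our lower bound is in the same spirit. Its last step is a version at finite radius of one inequality in Ohtsuka's formula.

### 1.4. Overview of the proof

Two points of $\mathbf{Ein}^{1,n}$ are *transverse* if they are not orthogonal. Since $K\le 0$, the total curvature is $-\int_\Sigma|K|$. The core of the article is the following pair of inequalities.

**Theorem 1.4.1.** *If $\partial^{\mathrm s}\Sigma$ is a lightlike polygon with $m$ vertices, then $\int_\Sigma|K|\le \frac{\pi}{2}m-2\pi$.*

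**Theorem 1.4.2.** *If $\partial^{\mathrm s}\Sigma$ contains $m$ pairwise transverse points, then $\int_\Sigma|K|\ge \frac{\pi}{2}m-2\pi$.*

For the first, we remove a horoball at each vertex. What remains is compact, has concave sides, and has at most $m$ corners, each with exterior angle at most $\pi/2$. For the second, we minimize $m$ horofunctions on a ball of radius $r$. The minimizers are at mutual distance at least $\sqrt2\,r-O(1)$, and $\sqrt2\,r$ is the chord of a right angle.

A polygon with $m$ vertices contains $m$ pairwise transverse points, and any other boundary contains arbitrarily many. This gives the equivalence of (i) and (ii), with the value of the total curvature. The equivalence of (ii) and (iii) does not involve the boundary.

Apart from textbook facts, we rely on three general results about maximal surfaces, stated as Theorems 2.1.1, 2.2.1 and 2.2.2. All three are also inputs of [11]. The two inequalities above need only Theorem 2.1.1 and the bound $K\le0$.

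### 1.5. Organization of the paper

Section 2 contains the background, and Section 3 relates polygons to transversality. Theorems 1.4.1 and 1.4.2 are proved in Section 4. Section 5 treats asymptotically flat surfaces, and Section 6 concludes.

## 2. Preliminaries

We take $\mathbf{E}=\mathbb{R}^2\oplus\mathbb{R}^{n+1}$ and $\mathbf{q}(a,b)=|a|^2-|b|^2$, with polar form $\langle\cdot,\cdot\rangle$. The quadric $\widehat{\mathbf{H}}^{2,n}=\{\mathbf{q}=-1\}$ is a double cover of $\mathbf{H}^{2,n}$.

### 2.1. Spacelike surfaces

Let $\mathbf{S}^2_+=\{(p_0,p_1,p_2)\in\mathbf{S}^2\mid p_0>0\}$.

**Theorem 2.1.1** ([3, Propositions 3.5 and 3.8], [8, Section 3]). *A complete connected spacelike surface of $\mathbf{H}^{2,n}$ lifts isometrically to a surface of $\widehat{\mathbf{H}}^{2,n}$ of the form*

$$\Sigma=\{\xi(p)/p_0\mid p\in\mathbf{S}^2_+\},\qquad \xi(p)=(p_1,p_2,f(p)),$$

*where $f:\mathbf{S}^2_+\to\mathbf{S}^n$ is smooth and $\|\mathrm{d}f\|<1$ for the round metrics.*

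We always work with this lift. It is a properly embedded plane in $\mathbf{E}$. The map $f$ has a $1$-Lipschitz extension to the closed hemisphere, and we set

$$z(\theta)=\xi(0,\cos\theta,\sin\theta),\qquad \Lambda=\{t\,z(\theta)\mid t>0,\ \theta\in\mathbb{R}\}.$$

Thus $\partial^{\mathrm s}\Sigma$ is the projectivization of the cone $\Lambda$, whose vectors are isotropic. For $p,p'$ in the closed hemisphere,

$$\langle\xi(p),\xi(p')\rangle+p_0p_0'=\cos d(p,p')-\cos d(f(p),f(p')). \tag{1}$$

The right-hand side is nonpositive, and it is negative if $p\neq p'$ and $p_0>0$. Hence, for distinct $x,y\in\Sigma$ and for $z,w\in\Lambda$,

$$\mathbf{q}(x-y)>0,\qquad \langle x,z\rangle<0,\qquad \langle z,w\rangle\le0. \tag{2}$$

In particular $\Lambda$ contains no pair of opposite vectors, and $\theta\mapsto[z(\theta)]$ is a homeomorphism from $\mathbb{R}/2\pi\mathbb{Z}$ to $\partial^{\mathrm s}\Sigma$.

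### 2.2. Maximal surfaces

From now on $\Sigma$ is maximal. At a point $x$ of $\Sigma$ we have $\mathbf{E}=\mathbb{R}x\oplus\mathsf{T}_x\Sigma\oplus\mathsf{N}_x\Sigma$. The normal space is negative definite, and we write $|v|=\sqrt{-\mathbf{q}(v)}$ for its vectors. The flat connection $D$ of $\mathbf{E}$ decomposes as

$$D_XY=g(X,Y)\,x+\nabla_XY+\mathrm{II}(X,Y). \tag{3}$$

Given an orthonormal tangent basis $(e_1,e_2)$, put $A=\mathrm{II}(e_1,e_1)=-\mathrm{II}(e_2,e_2)$ and $B=\mathrm{II}(e_1,e_2)$. The Gauss equation is

$$K=-1+|A|^2+|B|^2. \tag{4}$$

**Theorem 2.2.1** (Cheng [2]; Labourie–Toulisse [7, Theorem 5.3]). *Every maximal surface satisfies $K\le0$. If $K$ vanishes at one point, the surface is a Barbot surface; in particular it lies in a totally geodesic $\mathbf{H}^{2,1}$.*

So $\Sigma$ is a Hadamard surface, and (4) gives

$$|\mathrm{II}(X,X)|\le1\quad\text{for every unit tangent vector }X. \tag{5}$$

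**Theorem 2.2.2** ([8, Theorem 6.1], [7, Theorem 4.8]). *Every sequence of pointed maximal surfaces has a subsequence which, after applying isometries of $\mathbf{H}^{2,n}$, converges smoothly on compact sets to a pointed maximal surface.*

Theorem 2.2.2 and the second sentence of Theorem 2.2.1 are used only in Lemma 5.2.1.

## 3. Polygons

### 3.1. Orthogonal boundary points

The next lemma is known [8, Corollary 2.13].

**Lemma 3.1.1.** *Suppose that $\langle z(\theta),z(\theta+\ell)\rangle=0$ with $0<\ell\le\pi$. Then $\ell<\pi$, and for $0\le t\le\ell$,*

$$z(\theta+t)=\frac{\sin(\ell-t)\,z(\theta)+\sin(t)\,z(\theta+\ell)}{\sin\ell}.$$

*In particular, the two points are joined by a segment of photon inside $\partial^{\mathrm s}\Sigma$.*

**Proof.** By (1), the images under $f$ of the two points of the equator are at distance $\ell$. If $\ell=\pi$, then $z(\theta+\ell)=-z(\theta)$, which is excluded. So $\ell<\pi$. Being $1$-Lipschitz, $f$ maps the arc between the two points isometrically onto the minimizing geodesic between their images. The formula follows. □

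### 3.2. Polygons and transversality

Suppose that $\partial^{\mathrm s}\Sigma$ is a lightlike polygon. It is not a single photon, because $\langle z(0),z(\pi)\rangle\ne0$. After merging segments that meet and lie on the same photon, it becomes a cycle of *edges*, with consecutive edges on different photons. Their endpoints are the *vertices*, which we represent by vectors $z_i\in\Lambda$, $i\in\mathbb{Z}/m\mathbb{Z}$, in cyclic order. By Lemma 3.1.1, every vector of $\Lambda$ is a nonnegative combination of two consecutive $z_i$.

**Proposition 3.2.1.**

*(a) If $\partial^{\mathrm s}\Sigma$ is a lightlike polygon with $m$ vertices, then $m\ge4$, non-adjacent vertices are transverse, and $\partial^{\mathrm s}\Sigma$ contains $m$ pairwise transverse points.*

*(b) If $\partial^{\mathrm s}\Sigma$ is not a lightlike polygon, it contains arbitrarily large finite sets of pairwise transverse points.*

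**Proof.** (a) If $m\le3$, the $z_i$ are pairwise orthogonal, hence so are all vectors of $\Lambda$. This contradicts $\langle z(0),z(\pi)\rangle\ne0$.

Two different photons share at most one point. So a segment of photon inside $\partial^{\mathrm s}\Sigma$ has no vertex in its interior, and it lies in one edge. By Lemma 3.1.1, two points with no common edge are transverse. This applies to non-adjacent vertices, and to $m$ points chosen in the interiors of the $m$ edges.

(b) Suppose that the pairwise transverse sets have bounded size, and take a largest one. Every boundary point is orthogonal to one of its elements.

Fix such an element $[z(\theta_0)]$. The set of $\theta\in[\theta_0-\pi,\theta_0+\pi]$ with $\langle z(\theta_0),z(\theta)\rangle=0$ is closed. By Lemma 3.1.1 it is an interval containing $\theta_0$, and it parametrizes a union of two segments of photons, possibly reduced to points. Hence $\partial^{\mathrm s}\Sigma$ is a finite union of segments of photons. □

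## 4. The space boundary and the total curvature of maximal surfaces

### 4.1. Space-horofunctions

For $z\in\mathbf{E}$, define $u_z(x)=-\langle x,z\rangle$ on $\Sigma$, and let $z^{\mathsf N}$ be the normal component of $z$. By (3),

$$z=u_z\,x-\nabla u_z+z^{\mathsf N},\qquad \nabla^2u_z=u_z\,g-\langle\mathrm{II},z^{\mathsf N}\rangle,\qquad \Delta u_z=2u_z. \tag{6}$$

The first identity gives

$$\langle z,w\rangle=-u_zu_w+g(\nabla u_z,\nabla u_w)+\langle z^{\mathsf N},w^{\mathsf N}\rangle. \tag{7}$$

Now let $z\in\Lambda$. Then $u_z>0$ by (2). The function $\log u_z$ is a *space-horofunction*, and its sublevel sets are the *horoballs*. Since $z$ is isotropic,

$$|\nabla u_z|^2=u_z^2+|z^{\mathsf N}|^2. \tag{8}$$

In particular $u_z$ has no critical point. By completeness, the integral curves of the unit field $-\nabla u_z/|\nabla u_z|$ are defined for all time. We call them the *descending lines* of $u_z$.

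**Lemma 4.1.1.** *For $z\in\Lambda$, we have $|z^{\mathsf N}|\le u_z$ on $\Sigma$.*

**Proof.** Restrict $u=u_z$ and $\nu=|z^{\mathsf N}|$ to a descending line $c$. Then

$$u'=-|\nabla u|,\qquad u''=\nabla^2u(c',c'),\qquad \nu^2=(u')^2-u^2.$$

By (5) and (6), $|u''-u|\le\nu$. Wherever $\nu>0$ we have $\nu\nu'=u'(u''-u)$, hence $|\nu'|\le-u'$. So $\nu-u$ is nondecreasing there.

Suppose that $\nu-u=\delta>0$ at some time. Then $\nu-u\ge\delta$ at all later times, and so $u'\le-\nu\le-\delta$ at all later times. This contradicts $u>0$. □

**Proposition 4.1.2.** *Let $z,w\in\Lambda$.*

*(a) We have $1\le|\nabla\log u_z|\le\sqrt2$, and $u_z$ is convex.*

*(b) We have $|\langle z,w\rangle|\le4u_zu_w$.*

*(c) Suppose that $z$ and $w$ are orthogonal and not proportional. Then $\nabla u_z$ and $\nabla u_w$ are everywhere linearly independent, the angle between them is at most $\pi/2$, and the map $(u_z,u_w):\Sigma\to\mathbb{R}^2$ is injective.*

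**Proof.** (a) The bounds follow from (8) and Lemma 4.1.1. For a unit vector $X$, (5) and (6) give $\nabla^2u_z(X,X)\ge u_z-|z^{\mathsf N}|\ge0$.

(b) The three terms on the right of (7) have absolute values at most $u_zu_w$, $2u_zu_w$ and $u_zu_w$.

(c) By (7) and Lemma 4.1.1,

$$g(\nabla u_z,\nabla u_w)=u_zu_w-\langle z^{\mathsf N},w^{\mathsf N}\rangle\ge0 .$$

If $a\nabla u_z+b\nabla u_w=0$ at $x$, the isotropic vector $az+bw$ lies in the negative definite space $\mathbb{R}x\oplus\mathsf{N}_x\Sigma$. So $a=b=0$.

Finally, suppose that distinct points $x,y$ have the same image. Then $x-y$ is orthogonal to $z$ and $w$, and $\mathbf{q}(x-y)>0$ by (2). So $z$, $w$ and $x-y$ span a $3$-dimensional space on which $\mathbf{q}\ge0$. This is impossible in signature $(2,n+1)$. □

### 4.2. The upper bound

In this subsection $\partial^{\mathrm s}\Sigma$ is a lightlike polygon with vertices $z_1,\dots,z_m$. For $\varepsilon>0$, we put $u_i=u_{z_i}$ and

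$$\Sigma_\varepsilon=\{x\in\Sigma\mid u_i(x)\ge\varepsilon\text{ for every }i\}.$$

These sets increase to $\Sigma$ as $\varepsilon$ decreases to $0$.

**Lemma 4.2.1.** *The set $\Sigma_\varepsilon$ is compact.*

**Proof.** Let $C$ be the closed convex cone generated by the $z_i$. It contains $\Lambda$. We first check that it contains $\Sigma$, which is the usual convex hull property [8].

If $x_0\in\Sigma\setminus C$, some linear form $L$ is nonnegative on $C$ and negative at $x_0$. After adding a small positive multiple of $-\langle x_0,\cdot\rangle$, we may assume that $L$ is positive on $\Lambda$ and still negative at $x_0$. Then $L(\xi(p))/p_0\to+\infty$ as $p_0\to0$, so $L|_\Sigma$ attains a negative minimum. This contradicts $\Delta L=2L$.

Any $x\in\Sigma_\varepsilon$ can thus be written $x=\sum a_iz_i$ with $a_i\ge0$, and

$$1=-\langle x,x\rangle=\sum a_iu_i(x)\ge\varepsilon\sum a_i.$$

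So $\Sigma_\varepsilon$ is bounded in $\mathbf{E}$. It is also closed. □

**Proof of Theorem 1.4.1.** Choose $\varepsilon$ so small that $\Sigma_\varepsilon\neq\emptyset$ and that $4\varepsilon^2<|\langle z_i,z_j\rangle|$ for all non-adjacent vertices. This is possible by Proposition 3.2.1(a).

*Corners.* By Proposition 4.1.2(b), two of the curves $\{u_i=\varepsilon\}$ can meet only if their indices are consecutive. As $m\ge4$, no three of them have a common point. By Proposition 4.1.2(c), two consecutive curves meet at most once, and they do so transversally. Hence $\Sigma_\varepsilon$ is a compact surface with piecewise smooth boundary and at most $m$ corners. The exterior angle at a corner is the angle between the inward normals $\nabla u_i$ and $\nabla u_{i+1}$, so it is at most $\pi/2$.

*Sides.* Along $\{u_i=\varepsilon\}$, with unit tangent $X$, the geodesic curvature with respect to the inward normal is

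$$k=-\frac{\nabla^2u_i(X,X)}{|\nabla u_i|}\le0 .$$

*Topology.* A Jordan curve in $\Sigma_\varepsilon$ bounds a closed disc in the plane $\Sigma$. Having no critical point, each $u_i$ attains its minimum over this disc on the curve. So the disc lies in $\Sigma_\varepsilon$. The components of $\Sigma_\varepsilon$ are therefore discs, and $\chi(\Sigma_\varepsilon)\ge1$.

The Gauss–Bonnet formula now gives

$$\int_{\Sigma_\varepsilon}|K|=\int_{\partial\Sigma_\varepsilon}k+\sum(\text{exterior angles})-2\pi\chi(\Sigma_\varepsilon)\le\frac{\pi}{2}m-2\pi.$$

We conclude by letting $\varepsilon$ tend to $0$. □

### 4.3. The lower bound

**Proof of Theorem 1.4.2.** We may assume $m\ge5$. Fix $o\in\Sigma$. Represent the $m$ points by vectors $w_i\in\Lambda$, scaled so that $u_i=u_{w_i}$ equals $1$ at $o$. Set

$$\kappa=\tfrac14\min_{i\ne j}|\langle w_i,w_j\rangle|>0 .$$

*Separated points.* Let $x_i$ minimize $u_i$ on the closed ball of center $o$ and radius $r$. Since $u_i$ has no critical point, $d(o,x_i)=r$. The descending line of $u_i$ from $o$ stays in this ball up to time $r$, so Proposition 4.1.2(a) gives $u_i(x_i)\le e^{-r}$. By Proposition 4.1.2(b), $u_j(x_i)\ge\kappa e^{r}$ for $j\ne i$. Since $\log u_j$ is $\sqrt2$-Lipschitz,

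$$\sqrt2\,d(x_i,x_j)\ge\log u_j(x_i)-\log u_j(x_j)\ge2r+\log\kappa .$$

Fix $\omega\in(0,\pi/2)$. As $2\sin(\omega/2)<\sqrt2$, we can take $r$ so large that

$$d(x_i,x_j)\ge2r\sin(\omega/2)\quad\text{for all }i\ne j. \tag{9}$$

*Triangles.* The radii $[o,x_i]$ cut the ball into $m$ sectors. We claim that a sector $S$ with angle $\alpha$ at $o$ satisfies

$$\int_S|K|\ge\omega-\alpha. \tag{10}$$

This is clear if $\alpha\ge\pi$. If $\alpha<\pi$, then $S$ is convex, being the intersection of a ball with two half-planes in a Hadamard surface. It therefore contains the geodesic triangle $T$ spanned by its two bounding radii.

By (9), the Euclidean triangle with the same side lengths as $T$ has apex angle at least $\omega$. So its base angles add up to at most $\pi-\omega$. Since $K\le0$, the base angles $\beta,\gamma$ of $T$ are no larger than the Euclidean ones [1, Chapter II.1]. By Gauss–Bonnet,

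$$\int_T|K|=\pi-\alpha-\beta-\gamma\ge\omega-\alpha,$$

which proves (10).

Summing (10) over the sectors gives $\int_\Sigma|K|\ge m\omega-2\pi$. We conclude by letting $\omega$ tend to $\pi/2$. □

## 5. The quartic differential of maximal surfaces

### 5.1. Definition

In a holomorphic coordinate $\zeta=s+it$, write $g=e^{2\lambda}|\mathrm{d}\zeta|^2$. The *quartic differential* is $\varphi_4=\phi\,\mathrm{d}\zeta^4$, where

$$\phi=\langle\sigma,\sigma\rangle,\qquad \sigma=\mathrm{II}(\partial_s,\partial_s)-i\,\mathrm{II}(\partial_s,\partial_t),$$

and $\langle\cdot,\cdot\rangle$ is extended complex bilinearly. It is holomorphic by the Codazzi equation. With the notation of (4), its pointwise norm is

$$\|\varphi_4\|=e^{-4\lambda}|\phi|=|\langle A-iB,A-iB\rangle|. \tag{11}$$

### 5.2. Asymptotically flat maximal surfaces

**Lemma 5.2.1.**

*(a) If $\Sigma$ has finite total curvature, it is asymptotically flat.*

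*(b) If $\Sigma$ is asymptotically flat, then $\|\varphi_4\|$ tends to $1$ at infinity.*

Both arguments are standard; compare [9, Lemma 4.14] and [11, Proposition 5.2.1].

**Proof.** (a) By Theorem 2.2.2, $|\nabla K|$ is bounded by a constant $C>0$. If $|K(x)|\ge\delta$, then $|K|\ge\delta/2$ on the ball of radius $\delta/2C$ about $x$. This ball has area at least $\pi(\delta/2C)^2$, since $\Sigma$ is Hadamard. If $\int_\Sigma|K|$ is finite, there is no infinite disjoint family of such balls. So $\{|K|\ge\delta\}$ is bounded for every $\delta>0$.

(b) Let $(x_k)$ tend to infinity in $\Sigma$. By Theorem 2.2.2, up to a subsequence and isometries, $(\Sigma,x_k)$ converges to a pointed maximal surface. Its curvature vanishes at the base point, so it lies in a totally geodesic $\mathbf{H}^{2,1}$ by Theorem 2.2.1. At the base point, $A$ and $B$ are thus collinear, and (4) and (11) give $\|\varphi_4\|=|A|^2+|B|^2=1$. □

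**Theorem 5.2.2.** *If $\Sigma$ is asymptotically flat, then $(\Sigma,[g])$ is biholomorphic to $\mathbb{C}$ and $\varphi_4$ is a polynomial. If $N$ is its degree, then $\int_\Sigma|K|=\frac{\pi}{2}N$.*

**Proof.** Uniformize $\Sigma$ by $\Omega$, which is either the unit disc or $\mathbb{C}$. By Lemma 5.2.1(b),

$$e^{-4\lambda}|\phi|\to1\quad\text{at infinity in }\Omega. \tag{12}$$

So $\phi$ has finitely many zeros, and $\phi=Qe^{4F}$ with $Q$ a polynomial and $F$ holomorphic.

*The differential is polynomial.* Choose an integer $M\ge\frac14\deg Q$, and set

$$G(\zeta)=\int_0^\zeta\tau^Me^{F(\tau)}\,\mathrm{d}\tau .$$

By (12), $e^{\lambda}$ is at most a constant times $|G'|$ outside a compact subset of $\Omega$. Since $g$ is complete, every divergent path in $\Omega$ has infinite $|\mathrm{d}G|$-length.

The domain $\Omega^*=\Omega\setminus G^{-1}(0)$ is connected. It is not simply connected, because $G(0)=0$. The map $G:\Omega^*\to\mathbb{C}^*$ has no critical point, and it pulls the metric $|\mathrm{d}\tau/\tau|$ back to $|\mathrm{d}G/G|$.

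The latter metric is complete. Indeed, suppose that a divergent path in $\Omega^*$ has finite length for it. Then $\log|G|$ is bounded along the path. So the path diverges in $\Omega$ and has finite $|\mathrm{d}G|$-length, a contradiction.

A local isometry from a complete surface to a connected one is a covering. Hence $G:\Omega^*\to\mathbb{C}^*$ is a covering other than the universal one. It therefore has finite degree, and $\Omega^*$ is biholomorphic to $\mathbb{C}^*$. By Liouville's theorem $\Omega$ is not the disc, so $\Omega=\mathbb{C}$.

The entire function $G$ takes each nonzero value finitely many times, so it is a polynomial by Picard's theorem. Then $G'=\zeta^Me^F$ is a polynomial, which forces $e^F$ to be constant. Thus $\phi$ is a polynomial, say of degree $N$.

*The total curvature.* Let $\mu(\rho)$ be the mean of $\lambda$ on the circle $|\zeta|=e^\rho$. By (12), $\mu(\rho)/\rho\to N/4$ as $\rho\to+\infty$. The Euclidean Laplacian of $\lambda$ is $-Ke^{2\lambda}$, so Green's formula gives

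$$2\pi\mu'(\rho)=\int_{\{|\zeta|\le e^\rho\}}|K|\,\mathrm{d}v_g .$$

Hence $2\pi\mu'(\rho)$ tends to $\int_\Sigma|K|\in[0,+\infty]$, and so does $2\pi\mu(\rho)/\rho$. It follows that $\int_\Sigma|K|=\frac{\pi}{2}N$. □

## 6. Main theorem

**Proof of Theorem 1.2.1.** If $\partial^{\mathrm s}\Sigma$ is a lightlike polygon with $m$ vertices, then Theorem 1.4.1, Theorem 1.4.2 and Proposition 3.2.1(a) give

$$\int_\Sigma K=-\frac{\pi}{2}(m-4). \tag{13}$$

If it is not a lightlike polygon, Theorem 1.4.2 and Proposition 3.2.1(b) show that the total curvature is infinite. So (i) and (ii) are equivalent. Lemma 5.2.1(a) shows that (ii) implies (iii), and Theorem 5.2.2 shows that (iii) implies (ii).

Assume that these conditions hold, and write $m=N+4$. By (13), the total curvature is $-\frac{\pi}{2}N$. By Theorem 5.2.2, $(\Sigma,[g])$ is biholomorphic to $\mathbb{C}$ and $\varphi_4$ is a polynomial. Comparing the two values of the total curvature shows that its degree is $N$.

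Finally, let $P(r)$ be the perimeter of the ball $B(o,r)$. Its boundary is smooth because $\Sigma$ is Hadamard. The first variation of length and the Gauss–Bonnet formula give

$$P'(r)=\int_{\partial B(o,r)}k=2\pi+\int_{B(o,r)}|K|\ \xrightarrow[r\to+\infty]{}\ (N+4)\frac{\pi}{2}.$$

Hence $P(r)$ is asymptotic to $(N+4)\frac{\pi}{2}r$. □
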